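\documentclass[onecolumn,11pt,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{mathrsfs}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Nex}{N_{\text{ex}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cE}{\mathscr{E}}

\begin{document}

\title{Bose-Einstein condensate fluctuations versus the shape of a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the probability distribution of the Bose-Einstein condensate (BEC) occupation in the Thomas-Fermi limit of the Bogoliubov theory, for any three-dimensional hard-wall trap with a Lipschitz boundary and for a wide class of smooth traps, including the harmonic ones. No diagonal or hydrodynamic approximation is made. We prove one asymptotic formula for the individual probabilities, which holds uniformly from zero temperature through the quantum-to-thermal crossover to the thermodynamic limit. It combines a non-Gaussian thermal part, a Gaussian quantum part and an even-odd factor. The thermal part is fixed by the spectrum of the density-weighted Neumann Laplacian of the cloud, even if the wave functions vanish at the walls. The quantum variance obeys a local-density law. For hard walls, we also derive the formula from the exact canonical $N$-body Gibbs state, in a weak-coupling regime where the ratio of the trap size to the healing length may grow as a small power of $N$.
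\end{abstract}

\maketitle

\section{A problem of the BEC statistics in a trap of a general shape}

Fluctuations of the condensate occupation are now measurable \cite{Kristensen}; see \cite{Kruk} for a review. In an ideal gas in a box they are non-Gaussian and remain sensitive to the boundary conditions in a large system \cite{Holthaus,CD}. For an interacting gas, Giorgini, Pitaevskii and Stringari \cite{GPS} obtained the anomalous variance $\propto T^2N^{4/3}$ in a periodic box and in a harmonic trap. All cumulants for a uniform condensate were found in \cite{KKS}, and an even-odd structure of the distribution at low temperatures was described in \cite{CC}. Zwerger \cite{Zwerger} traced the anomaly to the Goldstone modes. Rath and Zwerger \cite{RZ} expressed the thermal fluctuations, also for nonuniform clouds, as a quadratic form of Gaussian phase modes. They start from a hydrodynamic action, for which the boundary conditions and an ultraviolet cutoff are inputs.

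The closest earlier work is that of Tarasov, Kocharovsky and Kocharovsky \cite{TKK} (see also \cite{Tarasov}). They wrote the characteristic function of a nonuniform Bogoliubov gas as a determinant, later generalized in \cite{KKT}, and evaluated it for a box with one Dirichlet and two periodic directions. They found a non-Gaussian thermal regime, a Gaussian quantum regime, the scale of the crossover, and a boundary effect that survives the thermodynamic limit. Their evaluation uses a diagonal approximation, in which each quasiparticle is built from a single one-particle mode. It is supported by numerical studies of that box, and the authors note that it fails in many other traps.

The rigorous results concern other regimes. Deuchert, Napi\'orkowski and Ruba \cite{DNR}, building on \cite{DNN}, proved a non-Gaussian law for the number of excited particles in the many-body Gibbs state at temperatures comparable to $T_c$. Their condensate is uniform and its healing length is comparable to the size of the torus. Limit theorems for the particle number in a class of quasi-free states are given in \cite{CRT}. For a trapped gas in the Thomas-Fermi regime, condensation in the many-body ground state was proved in \cite{DG}.

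The goal of this paper is to solve the problem of \cite{TKK} in the Thomas-Fermi limit with all the mode mixing retained. The result, Eq.~(\ref{main}), covers traps of a general shape and gives the probabilities themselves throughout the crossover. For the box of \cite{TKK} it proves the leading Thomas-Fermi asymptotics of the fluctuations proposed there. The method is to bound the covariance operators of the field by operator inequalities, so that the quasiparticle wave functions are never needed.

Sect.~II states the model and the result. Sect.~III finds the limit spectrum of the particles dressed by the condensate. Sect.~IV gives the characteristic function and the operator inequalities, and Sect.~V the quantum variance. Sect.~VI completes the proof and describes the regimes. Sect.~VII treats the exact $N$-body state, and Sect.~VIII contains the conclusions.

\section{The framework: Hard-wall and smooth traps in the Thomas-Fermi limit}

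We measure lengths in units of the cloud size $L$ and energies in units of $\hbar^2/2ML^2$, where $M$ is the particle mass. The chemical potential is then $\mu=(L/\xi)^2$, where $\xi$ is the healing length. We write the trapping potential as $\mu U({\bf r})$ and the mean-field potential of the condensate as $\mu\phi^2({\bf r})$. Thus $\phi$ is the positive finite-energy solution of the Gross-Pitaevskii equation
\begin{equation}\label{GP}
\cL\phi=0,\qquad \cL=-\Delta+\mu\,(U+\phi^2-1)\quad\text{in }\Omega .
\end{equation}
Two classes of traps are considered.

{\it Hard-wall traps.} Here $U=0$, and $\Omega$ is a bounded connected Lipschitz domain with the Dirichlet condition on its boundary. One or two directions may be periodic. Examples are a cube, a can, a toroid and the box of \cite{TKK}.

{\it Smooth traps.} Here $\Omega=\mathbb R^3$, $U\ge0$ is continuously differentiable, and $U\ge c|{\bf r}|^q$ at large $|{\bf r}|$ for some $q>0$. The set $\{U<1\}$ is nonempty and connected, and $\nabla U\ne0$ wherever $U=1$.

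In both cases $\eta=\max(1-U,0)$ is the Thomas-Fermi profile and $G=\{{\bf r}\in\Omega:\eta>0\}$ is the cloud. Let $0=\nu_0<\nu_1\le\nu_2\le\dots$ be the min-max values of $\int_G\eta|\nabla f|^2/\int_G\eta f^2$, with no boundary condition imposed on $f$. They are the eigenvalues of the weighted Neumann problem
\begin{equation}\label{Neumann}
-\nabla\cdot(\eta\nabla f)=\nu\,\eta f\quad\text{in }G .
\end{equation}

The excitations live in the subspace orthogonal to $\phi$, whose projector is $Q$. On this subspace put
\begin{equation}\label{ops}
h=Q\cL Q,\qquad K=\mu\,Q\phi^2Q,\qquad D=h+2K,\qquad E=(h^{1/2}Dh^{1/2})^{1/2}.
\end{equation}
The increasing eigenvalues $\epsilon_j$ of $h$ and $E_j$ of $E$, $j\ge1$, are the dressed-particle and quasiparticle energies of \cite{TKK}. In a real eigenbasis of $h$ the Bogoliubov Hamiltonian is
\begin{equation}\label{HB}
\hat H_B=\sum_{j,k}\Big[(h+K)_{jk}\,\hat a_j^\dagger\hat a_k+\tfrac12K_{jk}\,(\hat a_j^\dagger\hat a_k^\dagger+\hat a_j\hat a_k)\Big].
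\end{equation}
As in \cite{TKK}, the mean field of the noncondensate is omitted, which corresponds to $T\ll T_c$. Let $\rho_{\rm ex}(n)$ be the probability that $\hat N_{\rm ex}=\sum_j\hat a_j^\dagger\hat a_j$ equals $n$ in the Gibbs state of $\hat H_B$, and let $\sigma^2$ be its variance. The condensate occupation is $N-\Nex$.

Let $X_0,X_1,\dots$ be independent standard normal variables, and define
\begin{equation}\label{Y}
Y=\frac T2\sum_{j\ge1}\frac{X_j^2-1}{\nu_j}+\sigma_qX_0,\qquad
\sigma_q^2=\frac{\mu^{3/2}}{8\sqrt2\,\pi}\int_G\eta^{3/2}\,d^3{\bf r}.
\end{equation}
Denote the probability density of $Y$ by $p_Y$ and its variance by
\begin{equation}\label{s}
s^2=\frac{T^2}{2}\sum_{j\ge1}\nu_j^{-2}+\sigma_q^2 .
\end{equation}
The Bogoliubov transformation preserves the parity of the particle number, so the mean parity is $P=\la(-1)^{\hat N_{\rm ex}}\ra=\prod_j\tanh(E_j/2T)$.

{\bf Main result.} {\it Fix a trap of either class and a number $\tau>0$. As $\mu\to\infty$, uniformly in $0\le T\le\tau\mu$ and in the integer $n$,}
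\begin{equation}\label{main}
\rho_{\rm ex}(n)=\big[1+(-1)^nP\big]\,p_Y\big(n-\la\Nex\ra\big)+o(1/s),\qquad \sigma/s\to1 .
\end{equation}

In the thermodynamic limit both $\mu$ and $T$ grow as $L^2$, so that limit is included. Below $\mu$ is large, and $c,C$ are positive constants that depend only on the trap and $\tau$. The notation $x\asymp y$ means $cy\le x\le Cy$.

\section{The dressed particles: Condensate edge, level counting, Neumann spectrum}

The edge of the condensate has the thickness $\delta=\mu^{-1/2}$ for a hard wall and $\delta=\mu^{-1/3}$ for a smooth trap. We prove in this section that
\begin{gather}
\phi\le1,\qquad \phi^2\to\eta\ \text{ locally uniformly in $G$ and in $L^{3/2}(\Omega)$},\label{profile}\\
\epsilon_j\to\nu_j,\qquad j\le C\epsilon_j^{3/2}(1+\epsilon_j/\mu)^{3/q},\label{levels}\\
\cL+2\mu\phi^2\ge c\,\delta^{-2}.\label{Dgap}
\end{gather}
For hard walls, set $1/q=0$.

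\subsection{The profile near the edge}

Let $d({\bf r})$ be the signed distance to $\partial G$, positive inside. A Lipschitz domain has a smooth, uniformly inward vector field, obtained by patching the axes of its boundary charts \cite{Grisvard}. By the cone condition, its flow $\Phi_t$ satisfies
\begin{equation}\label{flow}
d(\Phi_t{\bf r})-d({\bf r})\asymp t\qquad\text{for } |d({\bf r})|\le t_0,\quad 0\le t\le t_0,
\end{equation}
with a fixed $t_0>0$. The Jacobians of $\Phi_t^{\pm1}$ are bounded.

The maximum principle gives $\phi\le1$. If $m_-\le1-U\le m_+$, with $m_+\ge0$, in a ball of radius $\ell$ contained in $\Omega$, then at its center
\begin{equation}\label{ball}
m_--\frac{\pi^2}{\mu\ell^2}\le\phi^2\le\Big(\sqrt{m_+}+\frac{C}{\ell\sqrt\mu}\Big)^2 .
\end{equation}
Indeed, a multiple of the lowest Dirichlet mode of the ball is a strict subsolution of Eq.~(\ref{GP}) as long as its squared amplitude is below the left side. It therefore cannot touch $\phi$ while the amplitude is raised from zero. The upper bound comes from the Keller-Osserman supersolution $\sqrt{m_+}+C\ell\mu^{-1/2}/(\ell^2-r^2)$, where $r$ is the distance to the center.

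For a hard wall, Eq.~(\ref{ball}) gives $\phi^2\ge1-C\delta^2/d^2$. For a smooth trap, the choice $\ell=\delta$ gives $\eta-C\delta\le\phi^2\le(\sqrt\eta+C\sqrt\delta)^2$ everywhere. In the latter case Eq.~(\ref{GP}) also implies $\int(U-1)\phi^2\le0$, so $\int\phi^2\le C$. This proves Eq.~(\ref{profile}), as well as
\begin{equation}\label{crude}
\cL\ge-\Delta+\mu\max(U-1,0)-C\delta^{-2}.
\end{equation}

Put $(d_1,d_2)=(c_0\delta/2,c_0\delta)$ for a hard wall, with a small fixed $c_0\le1$, and $(d_1,d_2)=(-2\delta,-\delta)$ for a smooth trap. Then
\begin{equation}\label{edge}
\cL\ge c\delta^{-2}\ \text{ on functions supported in }\{d\le d_2\},\qquad
\phi^2\asymp\eta+\delta\ \text{ in }\{d>d_1\}.
\end{equation}
For a hard wall, the first statement follows from the Poincar\'e inequality $\|\psi\|^2\le Cd_2^2\|\nabla\psi\|^2$ along the flow lines, which start at the wall. For a smooth trap it follows from $\mu(U-1)\ge c\mu\delta=c\delta^{-2}$.

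In the second statement, the upper bound and the lower bound for $d\ge C\delta$ were just obtained. In the remaining layer the potential of $\cL$ is $O(\delta^{-2})$. The Harnack inequality \cite{GT} carries the lower bound across this layer through a bounded number of balls of radius $c\delta$ placed along a flow line.

\subsection{Counting and convergence of the levels}

Write a real function in the form domain of $\cL$ as $\psi=\phi f$. Its energy is $\cE=\la\psi,\cL\psi\ra=\int\phi^2|\nabla f|^2$. Take a cutoff $\chi$ equal to $1$ for $d\le d_1$ and to $0$ for $d\ge d_2$, with $|\nabla\chi|\le C/\delta$. The energy of $\chi\psi$ is at most $2\cE+2\int|\nabla\chi|^2\psi^2$. By Eq.~(\ref{edge}),
\begin{equation}\label{outer}
\int_{d<d_1}\psi^2\le C\delta^2\cE+C\int_{d_1<d<d_2}\psi^2 .
\end{equation}
Since $\mu\phi^2\ge c\delta^{-2}$ for $d>d_1$, this proves Eq.~(\ref{Dgap}).

Next consider the strip $S_\ell=\{d_1<d<\ell\}$, where $\delta\le\ell\le ct_0$. In a smooth trap $\eta\asymp d$ inside $G$. Hence, for both classes, Eqs.~(\ref{flow}) and (\ref{edge}) give $\phi({\bf r})\le C\phi(\Phi_t{\bf r})$ for ${\bf r}\in S_\ell$ and $0\le t\le t_0$. Integrating $\nabla f$ along a flow line, we get
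\[
\psi^2({\bf r})\le C\psi^2(\Phi_t{\bf r})+Ct\int_0^t(\phi^2|\nabla f|^2)(\Phi_{t'}{\bf r})\,dt' .
\]
A flow line crosses the strip in a time at most $C\ell$. Integration over $S_\ell$, combined with Eq.~(\ref{outer}), therefore yields
\begin{equation}\label{strip}
\int_{d<\ell}\psi^2\le C\int_{\Phi_tS_\ell}\psi^2+C(t\ell+\delta^2)\,\cE .
\end{equation}

First take $t=C\ell$, so that $\Phi_tS_\ell\subset\{d>\ell\}$. Cover $\{d>\ell\}$ by $O(\ell^{-3})$ balls of radius $\ell/2$, centered in this set and with bounded overlap. On each ball $\phi$ varies by a bounded factor. If $f$ has zero mean on every ball, the Poincar\'e inequality and Eq.~(\ref{strip}) give $\|\psi\|^2\le C\ell^2\cE$. Thus $\cL$ has at most $C\Lambda^{3/2}$ eigenvalues below $\Lambda$ when $1\le\Lambda\le c\delta^{-2}$. For larger $\Lambda$, use Eq.~(\ref{crude}) and Neumann bracketing on a cube of side $C(1+\Lambda/\mu)^{1/q}$. This bounds the count by $C\Lambda^{3/2}(1+\Lambda/\mu)^{3/q}$.

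Second, average Eq.~(\ref{strip}) over $t\in[0,t_0]$:
\begin{equation}\label{tight}
\int_{d<\ell}\psi^2\le C\ell\,(\|\psi\|^2+\cE).
\end{equation}
Hence a state of bounded energy cannot concentrate at the edge.

Restrictions of smooth compactly supported functions $f$ are dense in the weighted Sobolev space of Eq.~(\ref{Neumann}) \cite{Kufner}. The trial functions $\phi f$ and Eq.~(\ref{profile}) give $\limsup\epsilon_j\le\nu_j$. Conversely, let $\phi f_0,\dots,\phi f_j$ be the lowest orthonormal eigenfunctions of $\cL$. The $f_i$ are locally bounded in $H^1$ inside $G$. Along a subsequence they converge locally, weakly in $H^1$ and strongly in $L^2$. By Eq.~(\ref{tight}) their limits are orthonormal with the weight $\eta$. Lower semicontinuity of the energy and the min-max principle give $\nu_j\le\liminf\epsilon_j$.

The level count passes to the limit, so the spectrum $\{\nu_j\}$ is discrete. Since $G$ is connected, $\nu_1>0$, and so $\epsilon_1\ge c$. This completes the proof of Eq.~(\ref{levels}). It also shows that $\nu_j\ge cj^{2/3}$. The series (\ref{Y}) thus converges in mean square, and $s^2\asymp T^2+\mu^{3/2}$.

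\section{The characteristic function without the diagonal approximation}

With $\hat a_j=(\hat x_j+i\hat p_j)/\sqrt2$, the Hamiltonian (\ref{HB}) equals $\frac12(\hat p\cdot h\hat p+\hat x\cdot D\hat x)$ up to a constant. The substitution $\hat x=h^{1/2}\hat x'$, $\hat p=h^{-1/2}\hat p'$ turns it into oscillators with the frequency matrix $E$. In the Wigner function of the Gibbs state, $p$ and $x$ are therefore independent Gaussian vectors with covariances $W_+/2$ and $W_-/2$, where
\begin{equation}\label{W}
\begin{gathered}
W_\pm=h^{\mp1/2}E^{\pm1}\coth(E/2T)\,h^{\mp1/2}=W^{\pm1}+2B_\pm,\\
W=h^{-1/2}Eh^{-1/2},\qquad B_\pm=h^{\mp1/2}\frac{E^{\pm1}}{e^{E/T}-1}\,h^{\mp1/2}.
\end{gathered}
\end{equation}
The operator $W$ describes the ground state and $B_\pm\ge0$ describe the thermal excitations. Their decreasing eigenvalues are denoted by $w_j$ and $\beta_j^\pm$.

Since $0\le K\le\mu$, we have $h^2\le E^2\le h(h+2\mu)$. The square root is operator monotone, so
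\begin{equation}\label{Wbound}
h\le E,\qquad 1\le W\le(1+2\mu/h)^{1/2}\le C\sqrt\mu .
\end{equation}
The function $b(x)=x/(e^x-1)$ decreases and obeys $1-x/2\le b\le1$. Together with $h^{1/2}E^{-2}h^{1/2}=D^{-1}$, this gives
\begin{equation}\label{sandwich}
Th^{-1}-\tfrac12W\le B_+\le Th^{-1},\qquad TD^{-1}-\tfrac12W^{-1}\le B_-\le TD^{-1}.
\end{equation}
These inequalities replace the diagonal approximation. The mode mixing can shift an eigenvalue of $B_+$ by at most $C\sqrt\mu$, whereas $s\ge c\mu^{3/4}$. By Eqs.~(\ref{levels}) and (\ref{Dgap}), for every fixed $j$,
\begin{equation}\label{betalim}
\beta_j^+=T/\nu_j+o(s),\qquad \|B_-\|\le CT\delta^2=o(s).
\end{equation}

To control large $j$, apply Fan's inequality for the singular values of a product \cite{Simon} to $h^{-1/2}b(E/T)^{1/2}$. For $B_-$, use $\|E^{-1/2}h^{1/2}\|\le1$ instead. Since $E_j\ge\epsilon_j$, both cases give
\begin{equation}\label{Fan}
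\beta^\pm_{2j}\le\beta^\pm_{2j-1}\le\frac T{\epsilon_j}\,b(E_j/T)\le\frac1{e^{\epsilon_j/T}-1}.
\end{equation}
In the level count (\ref{levels}) we have $1+\epsilon_j/\mu\le1+\tau\epsilon_j/T$, and any power of this factor is absorbed by the exponential. Therefore
\begin{equation}\label{betatail}
\beta_j^\pm\le CTj^{-2/3},\qquad \Tr B_\pm\le CT^{3/2}.
\end{equation}

We compute $\Theta(u)=\la e^{iu\hat N_{\rm ex}}\ra$ by the Wigner method of \cite{Englert,TKK}. The symbol of $e^{iu\hat a^\dagger\hat a}$ is $2(1+e^{iu})^{-1}\exp[i(x^2+p^2)\tan(u/2)]$. In the Gaussian average, a quadrature of variance $\zeta+\frac12$ contributes the factor $(1-z\zeta)^{-1/2}$, where $z=e^{iu}-1$. Hence
\begin{equation}\label{Theta}
\Theta(u)=e^{z\la\Nex\ra}\prod_\zeta(1-z\zeta)^{-1/2}e^{-z\zeta/2},\qquad
\sigma^2=\la\Nex\ra+\frac12\sum_\zeta\zeta^2 .
\end{equation}
Here $\zeta$ runs over the eigenvalues of both operators $Z_\pm=(W_\pm-1)/2$, and $\la\Nex\ra=\frac12\Tr(Z_++Z_-)$. The generating cumulants are $\tilde\kappa_m=\partial_z^m\ln\Theta|_{z=0}=\frac12(m-1)!\sum_\zeta\zeta^m$ for $m\ge2$.

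To justify Eq.~(\ref{Theta}), one first counts the particles in finitely many modes and then removes the cutoff. We show in Sect.~V that $W-1$ is a Hilbert-Schmidt operator. Thus $Z_\pm$ are Hilbert-Schmidt, and $Z_++Z_-=(W-1)^2/2W+B_++B_-$ has a finite trace. The regularized determinants in Eq.~(\ref{Theta}) are continuous in the Hilbert-Schmidt norm \cite{Simon}, so the limit exists.

Let $\Theta_0$ and $\sigma_0$ refer to $T=0$, and put $\alpha_j=(w_j-w_j^{-1})/2$. Pairing $w_j$ with $w_j^{-1}$ in Eq.~(\ref{Theta}) gives
\begin{equation}\label{Theta0}
\Theta_0(u+\pi)=\Theta_0(u),\qquad |\Theta_0(u)|=\prod_j(1+\alpha_j^2\sin^2u)^{-1/4},\qquad \sigma_0^2=\frac12\sum_j\alpha_j^2 .
\end{equation}
Differentiating Eq.~(\ref{Theta}) along the path $W^{\pm1}+2\theta B_\pm$, $0\le\theta\le1$, gives
\begin{equation}\label{path}
\ln\frac{\Theta(u)}{\Theta_0(u)}=-\sum_\pm\int_0^1\Tr\Big[B_\pm\Big(W^{\pm1}+2\theta B_\pm+i\cot\frac u2\Big)^{-1}\Big]d\theta .
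\end{equation}

\section{Quantum fluctuations: The local-density law for the variance}

For a uniform gas the variance at $T=0$ is known \cite{GPS,KKS}. We prove by matching bounds that its local-density version is asymptotically exact:
\begin{equation}\label{LDA}
\mu^{-3/2}\sum_j\alpha_j^2\to\int_Gd^3{\bf r}\int\frac{d^3{\bf k}}{(2\pi)^3}\,\frac{\eta^2}{k^2(k^2+2\eta)}=\frac1{4\sqrt2\,\pi}\int_G\eta^{3/2}d^3{\bf r}.
\end{equation}
Equivalently, $\sigma_0/\sigma_q\to1$.

{\it The upper bound.} Let $\lambda_j$ be the decreasing eigenvalues of $h^{-1/2}Kh^{-1/2}$. The bounded invertible operator $S=Eh^{-1}$ satisfies
\[
S^\dagger S=1+2h^{-1/2}Kh^{-1/2},\qquad S^\dagger h^{-1/2}=h^{-1/2}W .
\]
Thus $S^\dagger$ has the singular values $(1+2\lambda_j)^{1/2}$, and it has an $n$-dimensional invariant subspace with the eigenvalues $w_1,\dots,w_n$. Its determinant on this subspace is at most the product of its $n$ largest singular values:
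\[
\sum_{j\le n}\ln w_j\le\sum_{j\le n}\tfrac12\ln(1+2\lambda_j)\qquad\text{for all }n .
\]
This is Weyl's argument \cite{Simon}; for matrices the inequality is a known property of the geometric mean \cite{AH}. Such inequalities are preserved by the convex increasing function $\sinh^2x$, $x\ge0$. Therefore
\begin{equation}\label{major}
\sum_j\alpha_j^2\le\sum_jF(\lambda_j)=\int_0^\infty F'(\lambda)\,\mathcal N(\lambda)\,d\lambda,\qquad F(\lambda)=\frac{\lambda^2}{1+2\lambda},
\end{equation}
where $\mathcal N(\lambda)$ is the number of $\lambda_j>\lambda$.

By the min-max principle, $\mathcal N(\lambda)$ is at most the number of negative eigenvalues of $\cL-\mu\phi^2/\lambda$. By Eq.~(\ref{profile}), the attractive part of its potential, divided by $\mu$, tends to $\eta/\lambda$ in $L^{3/2}$. The Weyl law and the Cwikel-Lieb-Rozenblum bound \cite{RS} give
\[
\limsup_{\mu\to\infty}\mu^{-3/2}\mathcal N(\lambda)\le\frac1{6\pi^2}\int_G(\eta/\lambda)^{3/2},\qquad \mathcal N(\lambda)\le C(\mu/\lambda)^{3/2}\quad(\lambda\le1).
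\]
For hard walls, including periodic directions, bracketing suffices for both statements. For $\lambda>1$ the last bound follows from $\lambda_j\le\mu/\epsilon_j$ and Eq.~(\ref{levels}). Since $F'\le\min(2\lambda,\frac12)$, the integrand in Eq.~(\ref{major}), divided by $\mu^{3/2}$, has an integrable majorant. The upper limit is thus at most $(2\pi)^{-3}\iint F(\eta/k^2)$, which is the right side of Eq.~(\ref{LDA}). In particular, $W-1$ is Hilbert-Schmidt.

{\it The lower bound.} Take a smooth compactly supported function $\chi$ with $\|\chi\|=1$, and consider the wave packets
\[
\psi({\bf r}')=\ell^{-3/2}\chi\big(({\bf r}'-{\bf r})/\ell\big)\,e^{i\sqrt\mu\,{\bf k}\cdot({\bf r}'-{\bf r})},\qquad \ell=\mu^{-1/4}.
\]
By the Plancherel theorem, for any compact set $G'\subset G$,
\begin{equation}\label{coherent}
\sum_j\alpha_j^2\ge\mu^{3/2}\int_{G'}d^3{\bf r}\int\frac{d^3{\bf k}}{(2\pi)^3}\,\big\la Q\psi,\tfrac12(W-W^{-1})Q\psi\big\ra^2 .
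\end{equation}
Fix ${\bf r}\in G$ and ${\bf k}\ne0$, and put $\tilde D=\cL+2\mu\phi^2$. By Eq.~(\ref{profile}),
\[
\|Q\psi\|\to1,\qquad \la\psi,\cL\psi\ra=\mu k^2+o(\mu),\qquad \big\|\tilde D\psi-\mu\big(k^2+2\eta({\bf r})\big)\psi\big\|=o(\mu).
\]
The last remainder is supported where $\phi$ is bounded below, and $\tilde D\ge2\mu\phi^2$. The operator $\tilde D^{-1/2}$ therefore maps it to a vector of norm $o(\sqrt\mu)$. It follows that $\|\tilde D^{-1/2}\psi\|^2=[1+o(1)]/[\mu(k^2+2\eta)]$.

The definitions imply $W^{-1}DW^{-1}=h$, so $\|\tilde D^{1/2}W^{-1}Q\psi\|^2=\la\psi,\cL\psi\ra$. The Cauchy-Schwarz inequality now gives
\begin{equation}\label{CS}
\la Q\psi,W^{-1}Q\psi\ra\le\|\tilde D^{-1/2}\psi\|\,\|\tilde D^{1/2}W^{-1}Q\psi\|\to\frac{k}{\sqrt{k^2+2\eta}} .
\end{equation}
It also gives $\la Q\psi,WQ\psi\ra\ge\|Q\psi\|^4/\la Q\psi,W^{-1}Q\psi\ra$. Hence the lower limit of the integrand in Eq.~(\ref{coherent}) is at least $\eta^2/[k^2(k^2+2\eta)]$. Fatou's lemma, followed by $G'\uparrow G$, completes the proof of Eq.~(\ref{LDA}).

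\section{The limit law and the regimes of the BEC statistics}

To obtain uniformity in $T$, it suffices to consider an arbitrary sequence with $\mu\to\infty$ and $T\le\tau\mu$, passing to subsequences when needed.

\subsection{The variance and the higher cumulants}

By Eqs.~(\ref{W}) and (\ref{Theta}),
\begin{equation}\label{var}
\sigma^2=\sigma_0^2+\frac12\sum_\pm\Tr\big(B_\pm^2+W^{\pm1}B_\pm\big).
\end{equation}
Equations (\ref{betalim}), (\ref{betatail}) and dominated convergence give $\Tr B_+^2=T^2\sum_{j\ge1}\nu_j^{-2}+o(s^2)$ and $\Tr B_-^2=o(s^2)$. For the mixed terms use $w_j-1\le2\alpha_j$ and split the sum at a fixed index $J$:
\[
\sum_\pm\Tr W^{\pm1}B_\pm\le CT^{3/2}+\sum_j(w_j-1)\beta_j^+\le CT^{3/2}+CJT\sqrt\mu+C\sigma_0TJ^{-1/6}.
\]
Divide by $s^2$, let $\mu\to\infty$ and then $J\to\infty$. The mixed terms vanish, and Eq.~(\ref{LDA}) gives $\sigma/s\to1$.

Let $\Theta_Y$ be the characteristic function of $Y$, and put $\omega(x)=-\frac12[\ln(1-x)+x+x^2/2]$, so that $\omega(x)=O(x^3)$. Since $\la\Nex\ra\le\sigma^2$, Eqs.~(\ref{Theta}) and (\ref{Y}) give
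\[
\ln\big[e^{-iu\la\Nex\ra}\Theta\big]=-\frac{\sigma^2u^2}2+\sum_\zeta\omega(z\zeta)+O(\sigma^2|u|^3),\qquad
\ln\Theta_Y=-\frac{s^2u^2}2+\sum_{j\ge1}\omega\Big(\frac{iuT}{\nu_j}\Big).
\]
By Eqs.~(\ref{Wbound}) and (\ref{betalim}), the $J$ largest eigenvalues of $Z_+$ are $T/\nu_j+o(s)$. All other $\zeta$ satisfy $|\zeta|\le T/\nu_J+o(s)$. Since $\sum\zeta^2\le2\sigma^2$, the sum of $|\zeta|^3$ over these others is at most $Cs^3[\nu_J^{-1}+o(1)]$. Letting $J\to\infty$ after $\mu\to\infty$, we find
\begin{equation}\label{point}
e^{-iu\la\Nex\ra}\Theta(u)-\Theta_Y(u)\to0\qquad\text{for fixed }su .
\end{equation}
The same estimate gives
\begin{equation}\label{cum}
\tilde\kappa_m=\frac{(m-1)!}2\,T^m\sum_{j\ge1}\nu_j^{-m}+o(s^m),\qquad m\ge3 .
\end{equation}

\subsection{The individual probabilities and the even-odd effect}

Fourier inversion gives
\[
\rho_{\rm ex}(n)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-iun}\big[\Theta(u)+(-1)^n\Theta(u+\pi)\big]du .
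\]
The Gaussian factor and the first four thermal factors of $\Theta_Y$ give $|\Theta_Y|\le C/(1+s^2u^2)$. Equation (\ref{main}) will therefore follow from
\begin{equation}\label{two}
s\int_{-\pi/2}^{\pi/2}\big|e^{-iu\la\Nex\ra}\Theta-\Theta_Y\big|\,du\to0,\qquad
s\int_{-\pi/2}^{\pi/2}\big|\Theta(u+\pi)-P\,\Theta(u)\big|\,du\to0 .
\end{equation}

We have $\alpha_j^2\le C\mu\le\sigma_0^2/2$ and $\sum\alpha_j^2=2\sigma_0^2$. Concavity of the logarithm and Eq.~(\ref{Theta0}) then yield
\begin{equation}\label{dom0}
|\Theta_0(u)|\le\big(1+\tfrac12\sigma_0^2\sin^2u\big)^{-1}.
\end{equation}
Both terms on the right side of Eq.~(\ref{path}) have nonpositive real parts, so $|\Theta|\le|\Theta_0|$. Keeping only the contribution of the four largest eigenvalues $w_j^+$ of $W_+$, we obtain
\begin{equation}\label{dom}
|\Theta(u)|^4\le|\Theta_0(u)|^4\prod_{j=1}^4\frac{\cos^2(u/2)+w_j^2\sin^2(u/2)}{\cos^2(u/2)+(w_j^+)^2\sin^2(u/2)} .
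\end{equation}
Here $w_j^+\ge2T/\epsilon_j\ge cT$ by Eq.~(\ref{sandwich}).

Let $|u|\le\pi/2$. If $T\le\mu^{3/4}$, Eq.~(\ref{dom0}) gives $|\Theta|\le C/(1+s^2u^2)$. If $T>\mu^{3/4}$, the same bound follows from Eqs.~(\ref{dom}) and (\ref{Theta0}), because the $j$th numerator is at most $2(1+\alpha_j^2\sin^2u)$. The first limit in Eq.~(\ref{two}) now follows from Eq.~(\ref{point}) by dominated convergence.

For the second limit, suppose first that $T/\sqrt\mu\to\infty$. Equations (\ref{dom}) and (\ref{Wbound}) give $|\Theta(u+\pi)|\le C(\mu/T^2)|\Theta_0(u)|$. Hence $P=\Theta(\pi)\to0$, and
\[
s\int_{-\pi/2}^{\pi/2}|\Theta(u+\pi)|\,du\le C(1+T\mu^{-3/4})\,\mu/T^2\to0 .
\]

It remains to treat $T=O(\sqrt\mu)$. Put $y=\tan(u/2)$ and use Eq.~(\ref{path}) at $u+\pi$, $\pi$ and $u$. For $w>0$,
\[
\Big|\frac1{w-iy}-\frac1w-\frac1{w+i/y}\Big|\le|y|\,(1+w^{-2}).
\]
Also, since $1-\tanh x\le\coth x-1$,
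\[
\int_0^1\Tr\big[B_\pm(W^{\pm1}+2\theta B_\pm)^{-2}\big]d\theta=\tfrac12\Tr\big(W^{\mp1}-W_\pm^{-1}\big)\le\Tr B_\mp .
\]
The factors $\Theta_0$ cancel by periodicity, and we get
\begin{equation}\label{parity}
\Big|\ln\frac{\Theta(u+\pi)}{P\,\Theta(u)}\Big|\le2|y|\,\Tr(B_++B_-).
\end{equation}
We estimate the trace by Eqs.~(\ref{Fan}) and (\ref{levels}). The levels $\epsilon_j\le\mu^{2/5}$ contribute $O(T\mu^{1/5})$. For the others, Eq.~(\ref{Dgap}) gives $E_j\ge c\mu^{1/3}\sqrt{\epsilon_j}$. Then $E_j/T$ exceeds a constant times $\epsilon_j^{1/12}$, and these levels contribute $O(T)$. The trace is thus $O(\mu^{7/10})=o(s)$, and the right side of Eq.~(\ref{parity}) vanishes at fixed $su$. Dominated convergence with the bound (\ref{dom0}) gives the second limit. This completes the proof of Eq.~(\ref{main}).

\subsection{The regimes and the role of the walls}

Define $T_*\asymp\mu^{3/4}$ by $\frac12T_*^2\sum_{j\ge1}\nu_j^{-2}=\sigma_q^2$. For $T\ll T_*$ the envelope of the distribution is Gaussian. Its even-odd modulation disappears much earlier, at $T\gg\sqrt\mu$. For $T\asymp T_*$ the law is the full convolution (\ref{Y}). By Eq.~(\ref{cum}), the skewness follows the same curve in every trap:
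\begin{equation}\label{skew}
\gamma=\frac{\gamma_\infty}{[1+(T_*/T)^2]^{3/2}}+o(1),\qquad
\gamma_\infty=\frac{\sum_{j\ge1}\nu_j^{-3}}{\big(\frac12\sum_{j\ge1}\nu_j^{-2}\big)^{3/2}}>0 .
\end{equation}

For $T\gg T_*$, which includes the thermodynamic limit, only the thermal series survives. The statistics is then non-Gaussian in every trap considered. For a harmonic trap this extends the variance of \cite{GPS} to the whole distribution. The problem (\ref{Neumann}) differs from Stringari's equation for the collective modes \cite{Stringari} by the weight $\eta$ on its right side. So the independent variables $X_j$ are in general not quasiparticle amplitudes.

For hard walls, $\nu_j$ are the ordinary Neumann eigenvalues of $\Omega$. In the box of \cite{TKK} they are $\pi^2(j_x^2+4j_y^2+4j_z^2)$, with $j_x\ge0$ and $j_y,j_z\in\mathbb Z$, as found there. Neumann walls, for which $\phi=1$ and $\epsilon_j=\nu_j$ exactly, give the same limit law. Thus the surviving boundary effect reflects the geometry of the cloud and does not distinguish Dirichlet from Neumann walls.

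For the unit cube, let $I_k$ be the sum of $|{\bf n}|^{-4}$ over nonzero ${\bf n}\in\mathbb Z^k$. The standard values are $I_1=2.165$, $I_2=6.027$ and $I_3=16.532$. Then
\begin{equation}\label{cube}
\pi^4\sum_{j\ge1}\nu_j^{-2}=\begin{cases}(I_3+3I_2+3I_1)/8\simeq5.14,&\text{six hard walls},\\ I_3/16\simeq1.03,&\text{periodic cube}.\end{cases}
\end{equation}
Imposing the Dirichlet condition on the phase modes would give $(I_3-3I_2+3I_1)/8\simeq0.62$. This is the reduction by a factor of $1.67$ quoted in \cite{RZ}. Physical hard walls instead raise the thermal variance about fivefold.

\subsection{The error of the diagonal approximation}

Consider a hard-wall trap at fixed $\mu$ and let $T\to\infty$. By Eq.~(\ref{sandwich}) and $\sum\epsilon_j^{-2}<\infty$, the operators $Z_+/T$ and $Z_-/T$ tend to $h^{-1}$ and $D^{-1}$ in the Hilbert-Schmidt norm. Hence
\begin{equation}
\tilde\kappa_m/T^m\to\tfrac12(m-1)!\,\Tr\big(h^{-m}+D^{-m}\big),\qquad m\ge2 .
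\end{equation}
The formula of \cite{TKK} has $\sum_j(D_{jj})^{-m}$ in place of $\Tr D^{-m}$. By Jensen's inequality it underestimates each of these cumulants unless $K$ is exactly diagonal. Since $D\ge c(h+\mu)$ by Eq.~(\ref{Dgap}), the deficit is $O(\mu^{3/2-m})$ at large $\mu$.

\section{The same law for the exact $N$-body Gibbs state}

Fix a hard-wall trap and a smooth, even, compactly supported function $v\ge0$ with $\int v=1$ and a nonnegative Fourier transform. Constants may now depend on $v$. Consider $N$ bosons with the Hamiltonian
\begin{equation}\label{HN}
\hat H_N=-\sum_i\Delta_i+\frac g{N-1}\sum_{i<j}v_R({\bf r}_i-{\bf r}_j),\qquad v_R({\bf r})=R^{-3}v({\bf r}/R),
\end{equation}
and put $A=gv_R(0)$. Let $\varphi>0$ be the normalized minimizer of the Hartree energy $\int|\nabla\varphi|^2+\frac g2\int\varphi^2(v_R*\varphi^2)$, with the minimum $e_H$ and the chemical potential $\mu$. The operator $\hat N_{\rm ex}$ counts the particles orthogonal to $\varphi$.

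{\bf Many-body result.} {\it There is $p=p(\Omega)\ge1$ with the following property. Let $g\to\infty$ with $R\le g^{-p}$, $N\ge A^{12}$ and $1\le T\le\tau g$. Then $\mu\asymp g$, and the formula for $\rho_{\rm ex}(n)$ in Eq.~(\ref{main}) holds with $\rho_{\rm ex}$, $\la\Nex\ra$ and $P=\la(-1)^{\hat N_{\rm ex}}\ra$ evaluated in the canonical Gibbs state of $\hat H_N$.}

For $R=g^{-p}$ this allows $L/\xi$ to grow as a power of $N$. All the regimes of Sect.~VI.C lie in the stated temperature range.

\subsection{The finite range of the interaction}

A fixed trial function gives $\mu\le2e_H\le Cg$. The Cauchy-Schwarz inequality for the positive kernel $v_R$, applied to $\varphi^2$ and the indicator of a neighborhood of $\Omega$, gives $\mu\ge cg$.

The function $\phi=\sqrt{g/\mu}\,\varphi$ solves Eq.~(\ref{GP}) with $U=v_R*\phi^2-\phi^2$. Since $-\Delta\phi\le\mu\phi$, the heat kernel at time $1/\mu$ gives $\phi\le C\mu^{3/4}$, and so $|\Delta\phi|\le C\mu^{13/4}$. In a Lipschitz domain, $\|\Delta\phi\|_\infty$ controls a H\"older norm of $\phi$ with some exponent $\vartheta(\Omega)\in(0,1)$; see Theorems 8.16 and 8.29 of \cite{GT}. Thus $|U|\le C\mu^4R^\vartheta\le1/\mu$ if we set $p=6/\vartheta$. For such $U$ we have $\phi^2\le1+1/\mu$, and Sects.~III--VI hold with $\eta=1$ and adjusted constants.

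The Bogoliubov Hamiltonian of Eq.~(\ref{HN}) has $K$ replaced by $K_R=\mu Q\phi\,(v_R*)\,\phi Q$. The Fourier transform of $v_R$ lies in $[0,1]$ and is at least $1-CR^2k^2$. Moreover, $\|\nabla(\phi\psi)\|^2=\int\phi^2|\nabla\psi|^2-\int|\psi|^2\phi\Delta\phi\le C\la\psi,(\cL+\mu)\psi\ra$. Therefore
\[
0\le K_R\le K,\qquad K-K_R\le C\mu^2R^2h=o(1)\,h .
\]
The first relation preserves Eq.~(\ref{Wbound}) and the upper bound of Sect.~V. The second gives $h+2K_R\ge[1-o(1)]D$, which preserves the gap (\ref{Dgap}) and the bound (\ref{CS}). No other property of $K$ was used. Hence Eq.~(\ref{main}) holds for this Hamiltonian, which we again call $\hat H_B$.

\subsection{Comparison of the two Gibbs states}

We use the mean-field method of \cite{GS,LNSS} and keep track of the size $A$ of the potential. The $N$-body space is unitarily equivalent to the sector $\hat N_{\rm ex}\le N$ of the excitation Fock space. There, exactly \cite{LNSS,BPS},
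\begin{align*}
\hat H_N-Ne_H={}&\hat h+\frac{N-\hat N_{\rm ex}}{N-1}\hat K_1+\frac{\hat K_4}{N-1}\\
&+\bigg[\hat K_2\frac{\sqrt{(N-\hat N_{\rm ex})(N-\hat N_{\rm ex}-1)}}{N-1}+\hat K_3\frac{\sqrt{N-\hat N_{\rm ex}}}{N-1}+\text{H.c.}\bigg].
\end{align*}
Here $\hat h=\sum\epsilon_j\hat a_j^\dagger\hat a_j$ and $\hat H_B=\hat h+\hat K_1+\hat K_2+\hat K_2^\dagger$, where $\hat K_2$ creates pairs. The terms $\hat K_3$ and $\hat K_4$ have the forms $\hat a^\dagger\hat a^\dagger\hat a$ and $\hat a^\dagger\hat a^\dagger\hat a\hat a$, with kernels of operator norm at most $CA$. The kernel of $\hat K_2$ has a Hilbert-Schmidt norm at most $A$. On the sector $\hat N_{\rm ex}=n$, the norms of $\hat K_1,\dots,\hat K_4$ are thus at most $CA(n+1)^k$ with $k=1,1,\frac32,2$, respectively.

Extend $\hat H_N-Ne_H$ by $\hat h$ to the sectors $n>N$, and call the result $\hat H'$. With $\hat n=\hat N_{\rm ex}+1$, these bounds give
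\begin{equation}\label{diff}
\pm(\hat H'-\hat H_B)\le CAN^{-1/2}\hat n^{3/2}.
\end{equation}
Both $\hat H=\hat H'$ and $\hat H=\hat H_B$ have zero vacuum expectation and obey
\begin{equation}\label{coercive}
\hat H\ge\hat h-A,\qquad \pm[\hat n,[\hat n,\hat H]]\le CA\,\hat n .
\end{equation}
For $\hat H'$, the first inequality expresses the positivity of the $v_R$-energy of the measure $\sum_i\delta_{{\bf r}_i}-(N-1)\varphi^2$. For $\hat H_B$ it follows from $K_R\ge0$ and $\Tr K_R\le A$. The second inequality follows from the sector norms.

In an eigenstate of $\hat H$ with an eigenvalue $\Lambda$ we have $\la\hat n\hat H\hat n\ra=\Lambda\la\hat n^2\ra-\frac12\la[\hat n,[\hat n,\hat H]]\ra$. (One may first truncate $\hat n$.) Since $\epsilon_1\ge c$, Eq.~(\ref{coercive}) gives $\la\hat n^3\ra\le C(\Lambda+2A)\la\hat n^2\ra$. By H\"older's inequality, $\la\hat n^3\ra\le C(\Lambda+2A)^3$.

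The vacuum gives $\Tr e^{-\hat H/T}\ge1$, while Eqs.~(\ref{coercive}) and (\ref{levels}) give $\Tr e^{-\hat H/2T}\le\exp(A/2T+CT^{3/2})$. The Gibbs average of $e^{\hat H/2T}$ is bounded by the same exponential. Hence, in both Gibbs states $\hat\rho'$ and $\hat\rho_B$,
\begin{equation}\label{third}
\la\hat n^3\ra\le C(A+T^{5/2})^3\le CA^3 .
\end{equation}
Pinsker's inequality, applied to the sum of the two relative entropies, and Eq.~(\ref{diff}) now yield
\begin{equation}
\|\hat\rho'-\hat\rho_B\|_1^2\le\frac1T\Tr\big[(\hat H_B-\hat H')(\hat\rho'-\hat\rho_B)\big]\le CA^{5/2}N^{-1/2}\le CA^{-7/2}.
\end{equation}
The canonical state is $\hat\rho'$ conditioned on $\hat N_{\rm ex}\le N$. By Eq.~(\ref{third}), the discarded weight is at most $C(A/N)^3$.

The exact and Bogoliubov distributions therefore differ by $O(A^{-7/4})$ in total variation. This is $o(1/s)$, since $s\le Cg\le CA$. The parities differ by the same amount. By H\"older's inequality and Eq.~(\ref{third}), the means differ by $O(A^{-1/6})$. Such a shift is negligible in Eq.~(\ref{main}), because the bound on $\Theta_Y$ makes the densities of $Y/s$ uniformly equicontinuous. This proves the many-body result.

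\section{Conclusions and prospects for experiments}

In the Thomas-Fermi limit of the Bogoliubov theory, the envelope of the BEC statistics is determined by the spectrum of the problem (\ref{Neumann}) and by one integral of the density. In physical units, with the scattering length $a$ and the condensate density $n_0$,
\begin{equation}
\sigma^2\simeq2\Big(\frac{MTL^2}{\hbar^2}\Big)^2\sum_{j\ge1}\nu_j^{-2}+2\sqrt\pi\int(an_0)^{3/2}d^3{\bf r}.
\end{equation}
Given $T$ and $a$, the variance and the skewness (\ref{skew}) can thus be predicted from a measured density profile with no fitting parameter.

The result also quantifies a test proposed in \cite{TKK}, in which a wall is inserted across a toroidal trap. Model the toroid by a thin periodic tube of unit length. The wall replaces the doubly degenerate eigenvalues $(2\pi j)^2$ by the simple ones $(\pi j)^2$. As the tube gets thinner, with the healing length kept small compared with its width, the ratio of the thermal variances with and without the wall tends to $8$.

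Equation (\ref{main}) comes with no rate of convergence, so the corrections in mesoscopic samples need a separate analysis. The many-body result concerns a soft potential and a particle number that is a large power of $L/\xi$. It does not reach the thermodynamic limit at a fixed gas parameter, where Eq.~(\ref{main}) is established only within the Bogoliubov theory. Temperatures comparable to $T_c$ are not treated here.

\end{document}
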